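# When Should Bayesian Synthetic Control Impose the Simplex Constraint? Bernstein–von Mises Theorems under a Factor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether synthetic control weights should be confined to the simplex is a long-running question. Xu and Zhou (2025) proposed to let the data decide, through a spike-and-slab prior with a soft constraint. We determine when their posterior, and its hard-constraint counterpart, give valid inference under the latent factor model that motivates the method, where there is no sparse true model. With $M$ pre-treatment periods and a prior expected number $m$ of selected donors, the answer reverses at $m\approx\sqrt M$. Below this threshold, the hard posterior satisfies a Bernstein–von Mises theorem, and its credible intervals agree asymptotically with those of an oracle that observes the factors. The soft posterior instead abandons a correct constraint and acquires a bias of order $\sqrt{\log M/M}$, whose constant we compute. Above the threshold, the soft posterior matches the oracle, while the hard posterior misses the rate $M^{-1/2}$ and is inconsistent once $m$ is of order $M$. All results allow many more donors than periods.

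*Keywords:* average treatment effect; Bernstein–von Mises theorem; factor model; model misspecification; spike-and-slab prior.

## 1 Introduction

### 1.1 Background on Inference with Synthetic Controls

The synthetic control method (SCM) predicts the untreated outcome of a treated unit by a weighted average of $N$ control units, called donors. Its standard justification is a latent factor model (Abadie et al., 2010). If the weights reproduce the factor loadings of the treated unit, the prediction remains accurate when the factors change after treatment. Donors are only noisy proxies for the factors, so a fixed donor pool generally leaves a bias (Ferman and Pinto, 2021). Ferman (2021) showed that this bias can vanish as the pool grows. Arkhangelsky et al. (2021) and Hirshberg (2021) gave conditions for asymptotic normality of regularized estimators.

Bayesian SCM is attractive because it supplies intervals for the average treatment effect on the treated (ATT). Kim et al. (2020) selected donors without imposing the simplex constraint. Martinez and Vives-i-Bastida (2022) retained the simplex and obtained a Bernstein–von Mises result in a factor model, without selection and with many more periods than donors. Xu and Zhou (2025) combined the two ideas in the BVS-SS model, in which a variance parameter $\tau$ measures the departure from the simplex and is learned from the data. They proved selection consistency for $\tau=0$ when the treated unit is a sparse combination of the observed donors plus independent noise; see also Lee et al. (2026). Their theory does not cover a learned $\tau$, and they list misspecification as a future direction.

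General results on Bayesian regression do not fill this gap. The distributional approximations of Castillo et al. (2015) need a sparse truth. The mean-field analyses of Mukherjee and Sen (2022) and Lee et al. (2025) concern product priors and weak posterior dependence. In a factor model, the regression is misspecified on every sparse support, and the relevant directions of the design are extremely collinear.

### 1.2 Overview of this Work

We study the BVS-SS prior with uniform Dirichlet weights, in its soft version ($\tau$ learned) and its hard version ($\tau=0$). Let $\theta$ be the prior inclusion probability and $m=N\theta$. Suppose $N=M^{a}$ and $m=M^{b}$, with $a>1/2$ and with $b<1$ or $a\le 3/2$. The four theorems of Section 3 then give the following picture.

| | Hard constraint | Soft constraint |
|---|---|---|
| $b<1/2$ | Oracle inference (Theorem 1) | Bias of order $\sqrt{\log M/M}$ (Theorem 4) |
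| $b>1/2$ | Error at least of order $\min(m/M,1)$ (Theorem 2) | Oracle inference (Theorem 3) |

A Dirichlet prior on the whole pool is therefore unsuitable for inference. Strong selection repairs it, and so does softening the constraint, but using both repairs together fails. The appropriate choice depends on $m$ and $M$, which the analyst knows.

To our knowledge, Theorems 1 and 3 are the first results to justify the credible intervals of Bayesian SCM in a factor model with more donors than periods. Neither procedure estimates the factors or needs their number. Section 2 defines the model, Section 3 states the results, and Section 4 discusses their scope. The proofs are in the appendix.

## 2 The Model

### 2.1 Working Model and Priors

Let $Y\in\mathbb R^M$ and $X\in\mathbb R^{M\times N}$ hold the pre-treatment outcomes of the treated unit and the donors. The working likelihood is $Y\sim N(Xw,\phi^{-1}I)$. The *soft prior* of Xu and Zhou (2025) is

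$$
\begin{gathered}
\phi\sim\mathrm{Gamma}(\kappa_1/2,\kappa_2/2),\qquad \tau\sim\mathrm{Gamma}(a_1,a_2),\qquad \gamma_j\overset{\rm iid}{\sim}\mathrm{Bernoulli}(\theta),\\
\mu_\gamma\mid\gamma\sim\mathrm{Dirichlet}(1,\dots,1),\qquad w_\gamma\mid\gamma,\mu,\tau,\phi\sim N\big(\mu_\gamma,(\tau/\phi)I\big).
\end{gathered}
$$

Here $\mu_j=w_j=0$ outside $\gamma$, and the empty model is excluded. The *hard prior* sets $\tau=0$, so that $w=\mu$. The Gamma hyperparameters are fixed and positive, while $N$ and $\theta\in(0,1]$ may vary with $M$. We identify $\gamma$ with a subset of $[N]$ and write $k=|\gamma|$. The posterior is denoted by $\Pi$, and $\|\cdot\|$ is the Euclidean or operator norm.

### 2.2 True Data-Generating Process and ATT Estimation

The data follow the factor model

$$
Y=F\lambda_0+e,\qquad X=F\Lambda^\top+E,
$$

where $F\in\mathbb R^{M\times r}$ is unobserved and $\Lambda$ has rows $\lambda_1^\top,\dots,\lambda_N^\top$. As $M,N\to\infty$, we assume the following.

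**(A1)** The number $r$ is fixed, and $F$ is deterministic with $F^\top F=MI$.

**(A2)** The loadings are deterministic. The empirical distribution of $\lambda_1,\dots,\lambda_N$ converges weakly to a compactly supported law $G$, and every $\lambda_j$, $j\ge1$, lies in $\operatorname{supp}G$. The vector $\lambda_0$ is fixed, is interior to the convex hull of $\operatorname{supp}G$, and differs from $0$ and from $\bar\lambda=\int\lambda\,dG$.

**(A3)** The entries of $E$ are i.i.d. $N(0,1)$. The vector $e$ is independent of $E$, $\|e\|^2/M\to\sigma_0^2\in(0,\infty)$ in probability, and $F^\top e=O_p(\sqrt M)$.

Assumption (A1) normalizes strong factors and does not require stationarity. Assumption (A2) is the usual convex hull condition, so the simplex constraint is correct at the level of the loadings. It excludes the two points toward which the priors shrink. The unit variance in (A3) is a normalization, since rescaling the data changes only the Gamma rates. The shocks of the treated unit need not be Gaussian or serially independent.

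An oracle that observes $F$ estimates $\lambda_0$ by $\hat\lambda_0=F^\top Y/M$. Our main object is the scaled imbalance

$$
R=\sqrt M\,(\hat\lambda_0-\Lambda^\top w).
$$

Unless stated otherwise, probabilities refer to the joint law of the data and one posterior draw. "Whp" means with probability tending to one.

**Definition 1.** The posterior has the *oracle property* if $\|w\|\to0$ and $\phi\to\sigma_0^{-2}$ in probability, and the bounded Lipschitz distance between $\Pi(R\in\cdot)$ and $N(0,\sigma_0^2I)$ tends to zero in probability.

Averaging over $\tilde M$ post-treatment periods gives

$$
\bar Y=\mathrm{ATT}+\bar f^\top\lambda_0+\bar e,\qquad \bar X=\Lambda\bar f+\bar E.
$$

The mean factor $\bar f$ is any deterministic vector, and $\bar E\sim N(0,I/\tilde M)$ is independent of the pre-treatment data. A posterior draw of the ATT is

$$
\mathrm{ATT}^*=\bar Y-\bar X^\top w-\xi/\sqrt{\phi\tilde M},\qquad \xi\sim N(0,1).
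$$

The last term, which Xu and Zhou omit, imputes the post-treatment shocks of the treated unit. The oracle estimator and its nominal variance are

$$
\widehat{\mathrm{ATT}}_{\rm or}=\bar Y-\bar f^\top\hat\lambda_0,\qquad \mathrm{se}^2=\sigma_0^2\big(\|\bar f\|^2/M+1/\tilde M\big).
$$

## 3 Theoretical Results

Assumptions (A1)–(A3) are in force throughout.

### 3.1 The Hard Constraint

**Theorem 1.** *Let $\varrho=\log(\sqrt M/m)$. Suppose that*

$$
\varrho\to\infty,\qquad N\sqrt{\varrho/M}\to\infty,\qquad \log(N/\theta)=o(M^{1/10}).
$$

*Then the hard posterior has the oracle property.*

The first condition says that $m=o(\sqrt M)$, and the second then holds whenever $N\ge\sqrt M$. The pool may be superpolynomially large. It may also be small: with $\theta=\exp(-M^{1/11})$, any $N\gg M^{5/11}$ meeting the third condition is allowed. In comparison, the classical theory of regression on estimated factors assumes $N\gg\sqrt M$ (Bai and Ng, 2006).

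*Proof sketch.* The posterior selects $M^{1/2}$ donors up to a factor controlled by $\log(N/\theta)$, however few the prior expects. It can choose them for their chance correlation with $e$, so there is no true support on which to condition.

We compare the posterior, given its model size, with a product measure carrying Lagrange multipliers for the size, the total weight and the loadings. The key step, Lemma S4, shows that the multiplier for the loadings tends to zero. The selected donors form a vanishing fraction of the pool and have weights much larger than $M^{-1/2}$. A very small tilt therefore changes their composition substantially. The multiplier for the total weight need not be small, but it cancels along every path inside the simplex. An exponential reweighting of the donors then identifies the law of $R$. The full proof is in Appendix S2. ∎

For larger $m$, the Dirichlet prior concentrates $\Lambda^\top w$ near $\bar\lambda$ too strongly.

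**Theorem 2.** *Suppose $\log N=o(M)$ and $m/\sqrt{M\log N}\to\infty$. For every sequence $\eta_M=o(\min\{m/M,1\})$, the hard posterior satisfies*

$$
\Pi\big(\|\Lambda^\top w-\lambda_0\|\le\eta_M\big)\to0\quad\text{in probability.}
$$

*Proof.* See Appendix S3. ∎

A credible set for the loadings must therefore miss $\lambda_0$ or have diameter of larger order than $M^{-1/2}$. If $m$ is at least of order $M$, the posterior is inconsistent. The case $\theta=1$ is the uniform prior on the full simplex.

### 3.2 The Soft Constraint

Learning $\tau$ removes this problem.

**Theorem 3.** *Suppose $m/\sqrt M\to\infty$, and either $m\log N=o(M)$ or $N=O(M^{3/2})$. Then the soft posterior has the oracle property.*

*Proof.* See Appendix S4. ∎

This covers a fixed $\theta$, as used in the numerical work of Xu and Zhou, whenever $\sqrt M\ll N=O(M^{3/2})$. It is related to the consistency of suitably tuned ridge forecasts in factor models (De Mol et al., 2008). Here the tuning is learned and the conclusion is distributional.

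For small $m$, the same flexibility is harmful. Let $\|\cdot\|_G$ be the norm whose unit ball is the convex hull of $\pm\operatorname{supp}G$, and put $\nu=\|\lambda_0\|_G$. This is the least total absolute weight needed to reproduce $\lambda_0$ from $\operatorname{supp}G$. By (A2), $0<\nu<1$.

**Theorem 4.** *Suppose $N=M^{a+o(1)}$ and $m=M^{b+o(1)}$ with $b<1/2<a$. Under the soft posterior, in probability, $\|w\|\to0$, $\phi\to\sigma_0^{-2}$, and*

$$
\|w\|_1\to\nu,\qquad \frac{\lambda_0^\top R}{\sqrt{\log M}}\to\sigma_0\,\nu\left(\sqrt{2(a-b)}-\sqrt{2a-1}\right)>0 .
$$

*Proof.* See Appendix S5. ∎

The posterior leaves the simplex even though simplex weights can reproduce the treated loadings exactly. Averaging out donor noise requires many donors, and the prior charges for each one. The net effect is an $\ell^1$ penalty. That penalty is constant on the simplex, but it shrinks the fit once the constraint is relaxed.

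### 3.3 Coverage of Credible Intervals

**Corollary 1.** *Under the conditions of Theorem 1 or 3, for arbitrary sequences $\bar f$ and $\tilde M$, the posterior law of $(\mathrm{ATT}^*-\widehat{\mathrm{ATT}}_{\rm or})/\mathrm{se}$ converges weakly to $N(0,1)$ in probability.*

*Suppose also that the treated unit's shocks are i.i.d. $N(0,\sigma_0^2)$ in all periods. Then equal-tailed credible intervals have asymptotically exact coverage under the conditions of Theorem 1 or 3. Under those of Theorem 4, their coverage tends to zero if $\bar f$ is a fixed nonzero multiple of $\lambda_0$ and $M=O(\tilde M)$.*

*Proof.* We have

$$
\mathrm{ATT}^*-\widehat{\mathrm{ATT}}_{\rm or}=\bar f^\top R/\sqrt M-\xi/\sqrt{\phi\tilde M}-\bar E^\top w,
$$

and $\bar E^\top w=O_p(\|w\|/\sqrt{\tilde M})=o_p(\mathrm{se})$. The first claim follows from Definition 1. With Gaussian shocks, $(\widehat{\mathrm{ATT}}_{\rm or}-\mathrm{ATT})/\mathrm{se}\sim N(0,1)$, which gives exact coverage. In the last case, Theorem 4 shows that $(\mathrm{ATT}^*-\mathrm{ATT})/\mathrm{se}$ diverges with a fixed sign. ∎

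## 4 Conclusion and Future Directions

In the factor model, Bayesian SCM can be as accurate as regression on the unobserved factors, provided the constraint is matched to the selection prior. The simplex should be imposed when the prior expects far fewer than $\sqrt M$ donors, and relaxed when it expects far more. Learning $\tau$ does not make this choice automatically.

Three limitations remain. First, a subpolynomial window around $m=\sqrt M$ is not classified. Second, we assume a fixed number of strong factors and i.i.d. Gaussian donor shocks. Donor variances that depend on the loadings could change Theorem 1. Third, the results give no rate for the normal approximation, and its accuracy in short panels needs separate study.

---

# APPENDIX

Several standard ideas are used below: evidence lower bounds combined with prior mass estimates (Ghosal et al., 2000), changes of variables in semiparametric posteriors (Castillo and Rousseau, 2015), Gaussian integration by parts with replicas (Talagrand, 2011), and antisymmetrization (Stein, 1986).

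## S1 Preliminaries

### S1.1 Notation and High-probability Events

Constants $c,C>0$ do not depend on $M$ and may change from line to line. Under the hypotheses of each theorem, $\log N=o(M)$ and eventually $N\ge M^{1/3}$.

Let $e^\perp,E^\perp$ be the projections of $e,E$ onto the orthogonal complement of the columns of $F$. Define

$$
s^2=\|e^\perp\|^2/M,\qquad z=E^\top e^\perp/\|e^\perp\|,\qquad \zeta=E^\top F/\sqrt M .
$$

We condition on $e$. By (A3), we may treat it as deterministic, with $s\to\sigma_0$ and $\sqrt M\|\hat\lambda_0-\lambda_0\|\le\sqrt{\log N}$. The entries of $z$ and $\zeta$ are then i.i.d. $N(0,1)$, and $\zeta$ is independent of $E^\perp$.

Since $Y-Xw=e^\perp+FR/\sqrt M-Ew$,

$$
\|Y-Xw\|^2=\|e^\perp-E^\perp w\|^2+\|R-\zeta^\top w\|^2, \tag{S1}
$$

$$
X_j^\top(Y-Xw)=\sqrt M\lambda_j^\top(R-\zeta^\top w)+s\sqrt Mz_j+\zeta_j^\top R-E_j^\top Ew, \tag{S2}
$$

where $\zeta_j^\top$ is row $j$ of $\zeta$. Normalize the likelihood as $\ell=(\phi s^2)^{M/2}\exp\{(M-\phi\|Y-Xw\|^2)/2\}$. With $\mathcal H(x)=x-1-\log x\ge0$,

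$$
\log\ell=-\tfrac M2\mathcal H(\phi s^2)+\phi\left\{s\sqrt M\,z^\top w-\tfrac12\|Ew\|^2-\tfrac12\|R\|^2+R^\top\zeta^\top w\right\}. \tag{S3}
$$

Let $P$ be the prior restricted to $\gamma\ne\emptyset$, without renormalization, and let $Z=\int\ell\,dP$.

The singular values of an $M\times k$ standard Gaussian matrix lie within $\sqrt k+t$ of $\sqrt M$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). Union bounds give, whp and for all $\gamma$,

$$
\begin{gathered}
\max_j|z_j|\le 3\sqrt{\log N},\qquad \max_j\|\zeta_j\|\le C\sqrt{\log N},\\
\|E_\gamma^\top E_\gamma-MI\|\le C\big(\sqrt{Mk\log N}+k\log N\big).
\end{gathered}\tag{S4}
$$

Put $d_j=\lambda_j-\hat\lambda_0$ and $f_j=(1,d_j^\top)^\top$. Choose finitely many points of $\operatorname{supp}G$ whose convex hull has $\lambda_0$ in its interior, and collect the donors in small balls around them. This gives $c_0>0$ and disjoint groups $\mathcal D_1,\dots,\mathcal D_J$, each of size at least $cN$, such that

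$$
\text{for every }\beta\in\mathbb R^r\text{, some }i\text{ satisfies }\min_{j\in\mathcal D_i}\beta^\top d_j\ge c_0\|\beta\|. \tag{S5}
$$

Two consequences will be used. First, if $\bar d_i$ is any convex combination of $\{d_j:j\in\mathcal D_i\}$, the convex hull of $\bar d_1,\dots,\bar d_J$ contains the ball of radius $c_0$ about $0$. Second, for $v_j\ge0$,

$$
\sum_jv_jf_jf_j^\top\succeq c\Big(\min_i\sum_{j\in\mathcal D_i}v_j\Big)I. \tag{S6}
$$

To see (S6), test against $(\alpha,\beta)$ with $\alpha\ge0$ and apply (S5).

### S1.2 Auxiliary Lemmas

**Lemma S1.** *For either prior, suppose $Z\ge e^{-\Delta}$ whp, where $\Delta\to\infty$ and $\Delta=o(M)$. Then whp:*

1. *the posterior draw avoids any given set that does not depend on $E$ and has prior mass $O(e^{-2\Delta})$;*
2. *$\phi^{-1}+\|w\|^2=\sigma_0^2+o(1)$ and $\|R\|^2\le C\Delta$;*
3. *$c\sqrt M\|w\|\le z^\top w/\|w\|+2\sqrt\Delta$, and hence $M\|w\|^2\le C(k\log N+\Delta)$;*
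4. *if $\Delta\le N$, then $M\|w\|^2\le C\sqrt{N\Delta}$.*

*Proof.* A possibly data-dependent set $B$ satisfies $\mathbb E[Z\,\Pi(B)]=\int\mathbb E[\ell\mathbf 1_B]\,dP$. It is therefore avoided whp if this integral is $O(e^{-2\Delta})$. Put $\psi=(\phi^{-1}+\|w\|^2)^{-1}$. A Gaussian integral gives

$$
\mathbb E\,\ell=\exp\{-M\mathcal H(\psi s^2)/2-\psi\|R\|^2/2\}\le1. \tag{S7}
$$

This proves parts 1 and 2.

Now fix $(w,\phi)$ and tilt the law of $E$ by $\ell/\mathbb E\ell$. Under the tilted law, $z^\top w/\|w\|$ is normal with mean $\psi s\sqrt M\|w\|$ and variance at most one. With (S4), this proves part 3.

The variable $\|z\|^2-(z^\top w)^2/\|w\|^2$ is independent of $Ew$, so it remains $\chi^2_{N-1}$ after tilting. It exceeds $N-C\sqrt{N\Delta}$ except with probability $e^{-2\Delta}$. Since $\|z\|^2\le N+\sqrt{N\Delta}$ whp, part 4 follows from part 3. ∎

**Lemma S2.** *Consider the hard prior with $\theta<1$. Let $k_0\to\infty$ be a multiple of $J$ with $k_0\le cN$. Then whp*

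$$
Z\ge(1-\theta)^N\left\{\frac{m}{(1-\theta)k_0}\right\}^{k_0}e^{-C(k_0+M/k_0)}.
$$

*Proof.* At least $(cN/k_0)^{k_0}$ models consist of $k_0/J$ donors from each group. Given such a model, the group totals $\alpha$ are $\mathrm{Dirichlet}(k_0/J,\dots,k_0/J)$ and are independent of the normalized weights within groups. With probability at least $1/2$, the latter have total squared norm at most $C/k_0$.

Let $\bar d_i$ be the resulting group averages. By (S5), there is a probability vector $\alpha^*$ with $\min_i\alpha_i^*\ge c$ and $\sum_i\alpha_i^*\bar d_i=0$. The density of $\alpha$ near $\alpha^*$ is at least $e^{-Ck_0}$. Hence

$$
\|R\|\le1,\qquad \|w\|^2\le C/k_0,\qquad |\phi s^2-1|\le M^{-1/2}
$$

has prior probability at least $e^{-Ck_0}M^{-C}$ given the model.

By (S3), the prior average of $\log\ell$ over the union of these sets has mean at least $-C(1+M/k_0)$ and standard deviation at most $C\sqrt{M/k_0}$. Apply the inequalities of Jensen and Chebyshev, noting that $k_0+M/k_0\ge\sqrt M$. ∎

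**Lemma S3.** *Suppose that whp $\|w\|^2\le\delta$, $\|R\|\le\rho$ and $\phi\le C$, where $\delta(1+\rho)\to0$. Then $\zeta^\top w\to0$ in probability.*

*Proof.* These inequalities define a set that does not depend on $E$. Let $\langle\cdot\rangle$ denote expectation under the posterior conditioned on this set, and let primes denote an independent draw. Put $x=\zeta^\top w$. By (S1), $\nabla_{\zeta_j}\log\ell=\phi w_j(R-x)$. Gaussian integration by parts gives

$$
\mathbb E\langle\|x\|^2\rangle=r\,\mathbb E\langle\|w\|^2\rangle+\mathbb E\langle\phi\|w\|^2x^\top(R-x)\rangle-\mathbb E\langle\phi'\,w^\top w'\,x^\top(R'-x')\rangle .
$$

The finite number $B^2=\mathbb E\langle\|x\|^2\rangle$ thus satisfies $B^2\le r\delta+C\delta(\rho B+B^2)$, so $B\to0$. ∎

## S2 Proof of Theorem 1

Set

$$
L=\log(N/\theta),\qquad V=\sqrt{ML},\qquad \epsilon=M^{3/8}L^{3/4}.
$$

The hypotheses give $\varrho\le CL$, $\epsilon=o(V)$ and $\epsilon V=o(M)$.

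### S2.1 Preliminary Concentration

Apply Lemma S2 with $k_0\sim\sqrt{M/\varrho}$. Since $m\le k_0=o(N)$, we get $Z\ge e^{-\Delta}$ whp with $\Delta=C\sqrt{M\varrho}\le CV$. The prior tail bound $P(k\ge K)\le(\mathrm em/K)^K$ and part 1 of Lemma S1 give $k\le Ck_0$. On the simplex $z^\top w\le3\sqrt L$, so parts 2 and 3 give, whp,

$$
M\|w\|^2\le CV,\qquad \|R\|^2\le CV. \tag{S8}
$$

Since $k\ge\|w\|^{-2}$, we also have whp

$$
c\sqrt{M/L}\le k\le C\sqrt{M/\varrho}=o(\min\{\sqrt M,N\}),\qquad \phi=\sigma_0^{-2}+o(1). \tag{S9}
$$

Lemma S3 applies because $V^{3/2}=o(M)$. Hence $\zeta^\top w\to0$ in probability.

### S2.2 A Product Reference Measure

Fix $(k,\phi)$ satisfying (S9). All estimates in S2.2 and S2.3 are uniform over these values. Put $S=\sqrt{\phi M}$ and $\varsigma=s\sqrt\phi\to1$.

For $\vartheta>0$, $y\in\mathbb R$ and $\beta\in\mathbb R^r$, let $Q$ be the law of independent variables $v_1,\dots,v_N$ with

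$$
Q_j(dv)\propto\delta_0(dv)+\vartheta e^{x_jv-v^2/2}\mathbf 1_{\{v>0\}}dv,\qquad x_j=\varsigma z_j+y+\beta^\top d_j .
$$

Under $Q$, let $\gamma$ denote the support of $v$. Choose the parameters so that

$$
\mathbb E_Q|\gamma|=k,\qquad \mathbb E_Q\sum_jv_jf_j=(S,0). \tag{S10}
$$

This is possible because a minimal exponential family with everywhere finite Laplace transform attains every mean in the interior of its convex support (Brown, 1986, Theorem 3.6). The point $(k,S,0)$ is interior by $0<k<N$ and (S5).

**Lemma S4.** *On a data event of probability tending to one, $\beta=o(1)$ and*

$$
|y|+\max_j|x_j|\le C\sqrt L,\qquad \mathbb E_Q\|v\|^2\le CV,\qquad \min_i\mathbb E_Q\sum_{j\in\mathcal D_i}v_j\ge cS .
$$

*Proof.* Define

$$
I(x)=\int_0^\infty e^{xv-v^2/2}dv,\qquad p=\frac{\vartheta I}{1+\vartheta I},\qquad q=p\,\frac{I'}{I}.
$$

Then $Q(v_j>0)=p(x_j)$, $\mathbb E_Qv_j=q(x_j)$ and $\mathbb E_Qv_j^2=p(x_j)+x_jq(x_j)$. The truncated normal mean $I'/I$ is increasing and lies between $x_+$ and $x_++1$. In particular, $p$ and $q$ are increasing.

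*Step 1: comparison with Gaussian averages.* Let $\bar\Phi$ be the standard normal tail. Whp, for every $H\in\{[N],\mathcal D_1,\dots,\mathcal D_J\}$ and every $t$,

$$
\tfrac14|H|\bar\Phi(t)-CL\le\#\{j\in H:z_j>t\}\le4|H|\bar\Phi(t)+CL .
$$

This follows from monotonicity and Chernoff bounds at the points where $|H|\bar\Phi(t)$ is a power of two.

For $g\in\{p,q\}$, write $\bar g(t)=N\,\mathbb Eg(\varsigma\xi+t)$ with $\xi\sim N(0,1)$. If $t\le C\sqrt L$, the contribution of $\xi>3\sqrt{\log N}$ is $o(1)$, and on the remaining range $g\le C\sqrt L$. Integrating the counting bounds over the level sets of $g$ yields

$$
c\,\bar g(t)-CL^{3/2}\le\sum_{j\in H}g(\varsigma z_j+t)\le4\bar g(t)+CL^{3/2}. \tag{S11}
$$

The error $L^{3/2}$ is $o(k)$.

*Step 2: consequences of the moment equations.* Put $y_0=y+c_0\|\beta\|/2$ and $y_1=y+c_0\|\beta\|$. By (S5), some group $\mathcal D_i$ has $x_j\ge\varsigma z_j+y_1$ for all its members.

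Let $t=y_1-3\varsigma\sqrt{\log N}$. A donor with $x_j<t$ has smaller $p(x_j)$ than every member of $\mathcal D_i$. As $|\mathcal D_i|\ge cN$, donors with $x_j\ge t$ contribute at least $ck$ to $\sum_jp(x_j)=k$. Therefore $S\ge ckt$, and (S9) gives $y_1\le C\sqrt L$.

Next, $\sum_jq(x_j)\beta^\top d_j=0$ and the $d_j$ are bounded. Donors with $\beta^\top d_j\le c_0\|\beta\|/2$ must therefore contribute at least $cS$ to $\sum_jq(x_j)=S$. Applying (S11) to $[N]$ and to $\mathcal D_i$, we obtain

$$
\bar q(y_0)\ge cS,\qquad \bar q(y_1)\le CS,\qquad \bar p(y_1)\le Ck. \tag{S12}
$$

*Step 3: the multiplier $\beta$ vanishes.* Suppose $y_1-y_0\ge\eta$ for a fixed $\eta\in(0,1)$, and fix $A>1$. Write $x=\varsigma\xi+y_0$ and split $\bar q(y_0)$ into three parts.

- On $\{\xi>A\}$, a Gaussian shift bounds the contribution by $e^{-\eta A/\varsigma+\eta^2/(2\varsigma^2)}\bar q(y_0+\eta)$.
- On $\{x\le A\}$, the contribution is at most $(A+1)\bar p(y_0)$.
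- On $\{\xi\le A,\ x>A\}$, we have $p(x+\eta)\le\bar p(y_1)/(N\bar\Phi(A))\le1/2$ for large $M$, since $k=o(N)$. Also $I(x+\eta)\ge e^{\eta A}I(x)$. Hence $q(x)\le2e^{-\eta A}q(x+\eta)$.

By (S12), $cS\le Ce^{-\eta A/2}S+C(A+1)k$. Since $k=o(S)$, this fails for large $A$ and then large $M$. Thus $\beta=o(1)$.

*Step 4: the remaining bounds.* Since $S>k$, some $x_j$ is positive. Together with $y\le y_1$, this gives $|y|+\max_j|x_j|\le C\sqrt L$. It follows that $\mathbb E_Q\|v\|^2\le k+CS\sqrt L\le CV$.

Put $y_-=y-D\|\beta\|$, where the constant $D$ bounds all $\|d_j\|$. Then $y_0=\alpha y_-+(1-\alpha)y_1$ with $\alpha=c_0/(2c_0+2D)$. The function $\log\bar q(t)+t^2/(2\varsigma^2)$ is a log-Laplace transform, so it is convex. Therefore

$$
\bar q(y_0)\le C\,\bar q(y_-)^\alpha\,\bar q(y_1)^{1-\alpha}.
$$

By (S12), $\bar q(y_-)\ge cS$. Since $x_j\ge\varsigma z_j+y_-$, (S11) gives the last claim. ∎

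### S2.3 Comparison with the Posterior

Independent nonnegative variables satisfy the lower-tail bound $\exp\{-t^2/(2\sum_j\mathbb Ev_j^2)\}$ for a deviation $t$ of their sum. This follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Lemma S4 thus gives

$$
Q\Big(\min_i\sum_{j\in\mathcal D_i}v_j<cS\Big)\le Je^{-cM/V}. \tag{S13}
$$

For small $h\in\mathbb R^{r+1}$, define $(T_hv)_j=v_j(1+h^\top f_j)$. A change of variables gives $\mathbb E_Q[g(T_hv)e^{\mathcal J^Q_h(v)}]=\mathbb E_Qg(v)$ for all $g\ge0$, where

$$
\mathcal J^Q_h=h^\top U+O\big(\|h\|^2(|\gamma|+\|v\|^2)\big),\qquad U=\sum_{j\in\gamma}f_j(1+x_jv_j-v_j^2). \tag{S14}
$$

We first show that $Q(\mathcal T)\ge e^{-C\epsilon}$, where

$$
\mathcal T=\Big\{|\gamma|=k,\ \ S\le\sum_jv_j\le S+1,\ \ \Big\|\sum_jv_jd_j\Big\|\le1,\ \ \|v\|^2\le CV\Big\}.
$$

A sum of independent Bernoulli variables with integer mean has its mode at that mean (Darroch, 1964). Since $\operatorname{Var}_Q|\gamma|\le k$, we get $Q(|\gamma|=k)\ge c/\sqrt k\ge M^{-1/4}$. Let $\mathcal A$ be the event that $|\gamma|=k$, every group has total at least $cS$, and

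$$
\|v\|^2\le CV,\qquad \Big\|\sum_jv_jf_j-(S,0)\Big\|\le CM^{1/8}\sqrt V .
$$

We have $\operatorname{Var}_Q\|v\|^2\le CkL^2$. Chebyshev's inequality and (S13) therefore give $Q(\mathcal A)\ge M^{-1/4}/2$.

For $v\in\mathcal A$, the map $h\mapsto\sum_j(T_hv)_jf_j$ is affine. By (S6), its linear part has eigenvalues between $c\sqrt M$ and $C\sqrt M$. Hence the set of $h$ with $\|h\|\le CM^{1/8}\sqrt{V/M}=C\epsilon/V$ and $T_hv\in\mathcal T$ has volume at least $M^{-C}$. For these $h$, $\mathcal J^Q_h\ge-C\epsilon$, because $\|U\|\le CV$ on $\mathcal A$. Take $g=\mathbf 1_{\mathcal T}$ and integrate over $h$ to obtain $Q(\mathcal T)\ge e^{-C\epsilon}$.

Now draw $w$ from the posterior given $(k,\phi)$, draw $\rho$ independently and uniformly from $[S,S+1]$, and let $\tilde\Pi$ be the law of $v=\rho w$. Its density on supports of size $k$ is proportional to $\ell\,\rho^{1-k}$. By (S3), up to a constant depending on $\phi$,

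$$
\log\ell=\varsigma Sz^\top w-\tfrac12S^2\|w\|^2-\tfrac\phi2\|R\|^2+\mathcal I(w), \tag{S15}
$$

where $\mathcal I(w)=\phi R^\top\zeta^\top w-\frac\phi2w^\top(E^\top E-MI)w$.

Let $\mathcal G$ be the set of such $v$ satisfying (S8), with constants large enough that $\mathcal T\subset\mathcal G$. On $\mathcal G$:

- $|\mathcal I|\le CM^{1/4}L$, by (S4);
- replacing $S$ by $\rho$ in (S15) changes it by $O(\sqrt L)$;
- $k\log(\rho/S)=O(1)$, $y(\rho-S)=O(\sqrt L)$ and $\beta^\top\sum_jv_jd_j=O(\sqrt V)$.

All these terms are $O(\epsilon)$. On $\mathcal G$, the density $d\tilde\Pi/dQ$ is thus a constant times $\exp\{-\phi\|R\|^2/2+O(\epsilon)\}$. Since $\|R\|\le C$ on $\mathcal T$, that constant is at most $e^{C\epsilon}$. We conclude that

$$
\tilde\Pi(B\cap\mathcal G)\le e^{C\epsilon}Q(B)\quad\text{for every measurable }B. \tag{S16}
$$

As $\epsilon=o(M/V)$, (S13) and (S16) show that whp every group has posterior weight at least $c$. Also $Q(\mathcal J_h^Q>t)\le e^{-t}$. Apply this with $t$ a large multiple of $\epsilon$ and with $h$ equal to $\pm\sqrt{\epsilon/V}$ times each coordinate vector. Writing $u=\Lambda^\top w$, we obtain from (S6), (S14) and (S16) that whp

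$$
\Sigma:=\sum_jw_j(\lambda_j-u)(\lambda_j-u)^\top\succeq cI,\qquad \|U\|\le C\sqrt{\epsilon V}=o(\sqrt M). \tag{S17}
$$

### S2.4 Identification of the Limit

For fixed $h\in\mathbb R^r$, map $w$ to $w'$, where $w_j'\propto w_j\exp(h^\top\lambda_j/\sqrt M)$. This is a bijection of each face, with Jacobian $\prod_{j\in\gamma}w_j'/w_j$. Let $\mathcal J_h$ be the log-Jacobian plus $\log\ell(w')-\log\ell(w)$. Then

$$
\int g(w')e^{\mathcal J_h}d\Pi=\int g(w)\,d\Pi\qquad(g\ge0). \tag{S18}
$$

We have $w_j'/w_j=1+h^\top(\lambda_j-u)/\sqrt M+O(1/M)$. Thus $R'=R-\Sigma h+O(M^{-1/2})$ and $\Sigma'=\Sigma+O(M^{-1/2})$. Moreover, (S4), (S8) and $\zeta^\top w\to0$ give $\mathcal I(w')-\mathcal I(w)=o_p(1)$. Expanding (S15) yields

$$
\mathcal J_h=\frac{h^\top}{\sqrt M}\sum_{j\in\gamma}(\lambda_j-u)(1+\varsigma z_jv_j-v_j^2)+\phi\Big(h^\top\Sigma R-\tfrac12\|\Sigma h\|^2\Big)+o_p(1).
$$

Substitute $\varsigma z_j=x_j-y-\beta^\top d_j$. The term in $y$ vanishes, because $\sum_jv_j(\lambda_j-u)=0$. The sum is therefore a bounded linear function of $U$, minus $\rho\Sigma\beta$. By Lemma S4 and (S17), it is $o_p(\sqrt M)$. Hence

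$$
\mathcal J_h=\phi\Big(h^\top\Sigma R-\tfrac12\|\Sigma h\|^2\Big)+o_p(1).
$$

From any subsequence, extract another along which, almost surely, these statements hold in posterior probability for all rational $h$. By (S18), $\Pi(\mathcal J_h>t)\le e^{-t}$. Taking signed coordinate vectors for $h$ shows that $(R,\Sigma)$ is tight.

Let $\pi$ be a weak limit, and set $d\pi'=e^{\|R\|^2/(2\sigma_0^2)}d\pi$. Fatou's lemma and (S18) give

$$
\int g(R-\Sigma h,\Sigma)\,d\pi'\le\int g(R,\Sigma)\,d\pi'
$$

for every continuous, compactly supported $g\ge0$. By continuity this holds for all $h$, and using $-h$ gives equality. Since $\Sigma\succeq cI$, the measure $\pi'$ is translation invariant in $R$ given $\Sigma$. Thus $R\sim N(0,\sigma_0^2I)$ under $\pi$. Together with (S8) and (S9), this proves Theorem 1. ∎

## S3 Proof of Theorem 2

Put $A=\sqrt M\eta_M+\sqrt{\log N}$, so that $\sqrt MA=o(\min\{m,M\})$. It suffices to show that $\Pi(\|R\|\le A)\to0$ in probability.

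*Step 1: whp $k\ge cm$ and $\phi\le C$.* The first claim is immediate if $\theta=1$. Otherwise, apply Lemma S2 with $k_0\sim c_1m$, so that $M/k_0=o(m)$. For a small constant $c_1$, this gives $Z\ge(1-\theta)^{N-k_0}e^{cm}$ whp. For $K=c_2m\le k_0$, (S7) gives

$$
\mathbb E[Z\,\Pi(k\le K)]\le P(k\le K)\le(1-\theta)^{N-K}(\mathrm e/c_2)^{c_2m}.
$$

A sufficiently small $c_2$ proves the claim.

By (S1) and (S4), $\|Y-Xw\|^2\ge cM$ on the simplex. Given $w$, the posterior of $\phi$ is Gamma with shape $(M+\kappa_1)/2$ and rate at least $cM$. Hence $\phi\le C$ whp.

Condition on such $(k,\phi)$ and denote posterior expectation by $\langle\cdot\rangle$. If $\|R\|\le CA$, then (S2) and (S4) give

$$
\partial_j\log\ell=-\phi Mw_j+O(\sqrt MA)\quad\text{for every }j. \tag{S19}
$$

*Step 2: small imbalance forces diffuse weights.* Consider the vector field $W_j=w_j(w_j-\|w\|^2)$. It is tangent to every face, and its divergence on a face with $k$ vertices is $2-(k+1)\|w\|^2$. Also $\|W\|_1\le2\|w\|^2$ and $W^\top w\ge0$.

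Let $\chi=(e^{-A(\|R\|-2A)_+}-M^{-3})_+$. It vanishes unless $\|R\|\le CA$, and $|W\cdot\nabla\chi|\le C\sqrt MA\|w\|^2(\chi+M^{-3})$. Apply the divergence theorem to $\chi\ell W$ on each face and use (S19):

$$
0\le\big\langle\chi\{2-(k-C\sqrt MA)\|w\|^2\}\big\rangle+o(1).
$$

Since $\sqrt MA=o(k)$,

$$
\big\langle\|w\|^2\mathbf 1_{\{\|R\|\le2A\}}\big\rangle\le C/m. \tag{S20}
$$

*Step 3: diffuse weights cannot balance the loadings.* Now put $\chi=\min\{1,(2-\|R\|/A)_+\}$. Let $w^{ij}$ be $w$ with coordinates $i$ and $j$ exchanged, and let $t=\sqrt M|w_i-w_j|$.

Suppose $\|R\|\le2A$. By (S19) and $\|X_i-X_j\|^2\le CM$, we have $\log\ell(w)-\log\ell(w^{ij})\le C(At+t^2)$. Also $|\chi(w)-\chi(w^{ij})|\le Ct$. Treating $t\le1$ and $t>1$ separately, we get for all $w$

$$
\{(\chi\ell)(w)-(\chi\ell)(w^{ij})\}_+\le CAt\,\ell(w)\mathbf 1_{\{\|R\|\le2A\}}.
$$

The prior given $k$ is invariant under the exchange, while $w_i-w_j$ changes sign. Therefore

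$$
|\langle(w_i-w_j)\chi\rangle|\le C\sqrt MA\,\big\langle(w_i-w_j)^2\mathbf 1_{\{\|R\|\le2A\}}\big\rangle.
$$

Let $\bar\lambda_N=N^{-1}\sum_j\lambda_j$. Since $\Lambda^\top w-\bar\lambda_N=(2N)^{-1}\sum_{i,j}(w_i-w_j)(\lambda_i-\lambda_j)$, (S20) gives

$$
\|\langle(\Lambda^\top w-\bar\lambda_N)\chi\rangle\|\le C\sqrt MA/m\to0 .
$$

On the support of $\chi$, $\Lambda^\top w-\bar\lambda_N$ converges uniformly to $\lambda_0-\bar\lambda\ne0$. Thus $\langle\chi\rangle\to0$, uniformly in $(k,\phi)$. ∎

## S4 Proof of Theorem 3

Put $\Delta_0=(M^2/\min\{m,M\})^{1/3}=o(\sqrt M)$. Each of $M/m$, $M/\Delta_0^2$ and $M^2/(m\Delta_0^2)$ is at most $\Delta_0$. The hypotheses also give $\log N=o(\sqrt M)$ and $m=O(M^{3/2})$.

Represent $\mu$ by normalized independent exponential variables. Bernstein's inequality shows that, outside prior mass $Ce^{-cm}$,

$$
m/2\le k\le2m,\qquad \Lambda_\gamma^\top\Lambda_\gamma\succeq cmI,\qquad \|\Lambda^\top\mu-\bar\lambda\|\le\|\lambda_0-\bar\lambda\|/2. \tag{S21}
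$$

Here $\Lambda_\gamma$ consists of the selected rows. Let $K=\Lambda_\gamma(\Lambda_\gamma^\top\Lambda_\gamma)^{-1}$, padded with zero rows. Under (S21), $\|K\|\le C/\sqrt m$.

*Step 1: a lower bound on $Z$.* Restrict $(\gamma,\mu,\tau,\phi)$ by (S21) and

$$
\|\mu\|^2\le C/m,\qquad 1\le m\Delta_0\tau\le2,\qquad 1\le\phi s^2\le1+1/M .
$$

This set has prior mass at least $M^{-C}$. After $w$ is integrated out, the log-likelihood is

$$
-\tfrac M2\mathcal H(\phi s^2)-\tfrac12\log\det(I+\tau X_\gamma^\top X_\gamma)-\tfrac\phi2\min_{w_\gamma}\big\{\|Y-Xw\|^2-Ms^2+\|w-\mu\|^2/\tau\big\}.
$$

The matrix $X_\gamma^\top X_\gamma$ is $(E_\gamma^\perp)^\top E^\perp_\gamma$ plus a positive semidefinite matrix of rank at most $r$ and expected trace $O(kM)$. So the expected log-determinant is at most $\tau kM+C\log M$.

Let $H$ project onto the vectors supported on $\gamma$ and orthogonal to the columns of $\Lambda$. To bound the minimum, evaluate at

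$$
w=w^0+\tau s\sqrt M\,Hz,\qquad w^0=\mu+K(\hat\lambda_0-\Lambda^\top\mu).
$$

Then $R=0$, and the expression in braces equals

$$
-2s\sqrt M\,z^\top w^0-\tau Ms^2\|Hz\|^2+\|w^0-\mu\|^2/\tau+\|Ew\|^2 .
$$

We have $\|w^0-\mu\|^2/\tau\le C\Delta_0$. Since $w$ depends on $E$ only through $z$,

$$
\mathbb E\|Ew\|^2=\mathbb E(z^\top w)^2+(M-1)\mathbb E\|w\|^2\le C(M/m+\tau^2Mm^2+\tau^2M^2m)\le C\Delta_0 .
$$

The expected minimum is thus at most $-\tau Ms^2(k-r)+C\Delta_0$. This cancels the term $\tau kM$ from the determinant, up to $\tau Mr\le2r$. Jensen's inequality gives $\mathbb E\log Z\ge-C\Delta_0$.

By (S7), $\mathbb E(\log Z)_+\le1$. Markov's inequality now gives $Z\ge e^{-\Delta}$ whp, where we fix $\Delta$ with $\Delta_0\ll\Delta\ll\sqrt M$.

*Step 2: the posterior keeps $\tau$ large enough.* By Lemma S1, (S21) holds whp and $\|R\|^2\le C\Delta$. Part 3 of that lemma gives $\|w\|\to0$ when $m\log N=o(M)$, and part 4 does so when $N=O(M^{3/2})$. Hence $\phi\to\sigma_0^{-2}$.

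Under the prior, $\Lambda^\top(w-\mu)$ is conditionally centered Gaussian with covariance at most $Ck\tau\phi^{-1}I$. By part 1 of Lemma S1, whp $\phi\|\Lambda^\top(w-\mu)\|^2\le Ck\tau\Delta$. The left side is bounded away from zero, by (S21) and $\Lambda^\top w\to\lambda_0$. Thus $1/\tau\le Cm\Delta$ whp.

*Step 3: flatness in the factor directions.* Put $\ell_0=\ell\exp(\phi\|R-\zeta^\top w\|^2/2)$ and $d\Pi_0\propto\ell_0\,dP$. By (S1), $\Pi_0$ does not depend on $\zeta$. The calculation behind (S7) gives

$$
\mathbb E\ell_0=(\phi s^2)^{r/2}(\psi s^2)^{(M-r)/2}e^{M(1-\psi s^2)/2}\le C\phi^{r/2}.
$$

Hence $\int\ell_0\,dP=O_p(1)$, and whp $\Pi\le e^{2\Delta}\Pi_0$.

Write $w=w^\circ-KR/\sqrt M$, so that $\Lambda^\top w^\circ=\hat\lambda_0$, and let $\omega=(\gamma,\mu,\tau,\phi,w^\circ)$. In the coordinates $(\omega,R)$, the density of $\Pi_0$ has the form $g(\omega)\exp(U^\top R-R^\top AR/2)$. Here $g$, $U$ and $A$ do not depend on $R$ or $\zeta$, and

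$$
A=\frac\phi MK^\top\{(E^\perp)^\top E^\perp+\tau^{-1}I\}K .
$$

By (S4) and Step 2, whp $\|A\|\le C\{1/m+(\log N+\Delta)/M\}=o(1/\Delta)$.

Under $\Pi_0$, given $\omega$, the vector $A^{-1/2}(U-AR)$ is standard normal. Since $\Pi\le e^{2\Delta}\Pi_0$, whp $\|U-AR\|\le C\sqrt{\Delta\|A\|}=o(1)$. As $\|R\|^2\le C\Delta$, we conclude that $U\to0$ in probability.

*Step 4: the Gaussian limit.* The density of $\Pi$ is proportional to

$$
g(\omega)\exp\Big(U^\top R-\tfrac12R^\top AR-\tfrac\phi2\|BR-x\|^2\Big), \tag{S22}
$$

where $x=\zeta^\top w^\circ$ and $B=I+\zeta^\top K/\sqrt M$. By (S4), $B\to I$ uniformly under (S21).

Let $\mathcal G$ be the set of $\omega$ satisfying (S21) and

$$
\|U\|\le1,\qquad \|A\|\le1,\qquad c\le\phi\le C,\qquad \|w^\circ\|^2\le\delta.
$$

For some deterministic $\delta\to0$, whp $\omega\in\mathcal G$. On $\mathcal G$, the integral over $R$ of the exponential in (S22) lies between $e^{-C(1+\|x\|^2)}$ and $e^{C(1+\|x\|^2)}$.

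The probability measure $\pi$ with density proportional to $g\mathbf 1_{\mathcal G}$ is independent of $\zeta$. For fixed $\omega$, $x\sim N(0,\|w^\circ\|^2I)$. So for every $\eta>0$, whp,

$$
\Pi(\mathcal G\cap\{\|x\|>\eta\})\le\frac{\int e^{C(1+\|x\|^2)}\mathbf 1_{\{\|x\|>\eta\}}d\pi}{\int e^{-C(1+\|x\|^2)}d\pi}=o_p(1).
$$

Thus $U,A,x\to0$, $B\to I$ and $\phi\to\sigma_0^{-2}$ in probability. By (S22), the conditional law of $R$ is Gaussian, with mean tending to $0$ and covariance tending to $\sigma_0^2I$. ∎

## S5 Proof of Theorem 4

In this section, set $S=\sqrt M/\sigma_0$, $v=Sw$, $V=\sqrt{M\log M}$, and

$$
t_0=\sqrt{(2a-1)\log M},\qquad t_1=\sqrt{2(a-b)\log M},\qquad x_*=t_1-t_0 .
$$

Then $\log(1/\theta)=(1+o(1))t_1^2/2$. Consider parameters with

$$
k\le C\sqrt{M/\log M},\qquad \|v\|^2+\|R\|^2\le CV,\qquad \phi=\sigma_0^{-2}+o(1). \tag{S23}
$$

They satisfy $\|w\|_1\le\sqrt k\|w\|\le C$. By (S3) and (S4), uniformly over them,

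$$
\log\ell=-\tfrac M2\mathcal H(\phi s^2)+z^\top v-\tfrac12\|v\|^2-\tfrac\phi2\|R\|^2+o(V). \tag{S24}
$$

Fix a small $\eta>0$. The constants $C$ below do not depend on it.

*Step 1: a lower bound on $Z$.* Write $\lambda_0=\sum_i\alpha_i\lambda^{(i)}$, with finitely many distinct $\lambda^{(i)}\in\operatorname{supp}G$ and $\sum_i|\alpha_i|=\nu$. For each $i$, choose $\lceil|\alpha_i|S/t_1\rceil$ donors with

$$
\|\lambda_j-\lambda^{(i)}\|<\eta,\qquad \operatorname{sign}(\alpha_i)z_j\ge(1-\eta)t_0.
$$

They exist whp, since $N\bar\Phi((1-\eta)t_0)\gg\sqrt M$. Give them $v_j^*=\operatorname{sign}(\alpha_i)t_1$.

The resulting loading error is at most $2\eta$. By (S5), it can be removed exactly with $\lceil\eta S/t_1\rceil$ further donors from each group $\mathcal D_i$, having $|v_j^*|\le Ct_1$. We obtain a model $\gamma$ of size $k\asymp\sqrt{M/\log M}$ and a vector $v^*$ with $R=0$, such that

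$$
k\log\theta+z^\top v^*-\tfrac12\|v^*\|^2\ge-\nu x_*S-C\eta V .
$$

Given $\gamma$, impose $|\phi s^2-1|\le M^{-1/2}$, $1\le M\tau/\log M\le2$ and $\|\mu\|^2\le C/k$. These conditions have prior probability at least $M^{-C}$. On the box $\|v-v^*\|_\infty\le1$, the prior density of $v_\gamma$ is then at least $(c/\sqrt{\log M})^k=e^{-o(V)}$. By Markov's inequality, $\|R\|^2\le Ck$ on half of the box. Finally, $(1-\theta)^N=e^{-o(V)}$. Thus (S24) gives, whp,

$$
\log Z\ge-\nu x_*S-C\eta V. \tag{S25}
$$

Apply Lemma S1 with $\Delta=CV$, using $P(k\ge K)\le(\mathrm em/K)^K$. It shows that (S23) holds whp. In particular, $\|w\|\to0$ and $\phi\to\sigma_0^{-2}$. Lemma S3 gives $\zeta^\top w\to0$.

*Step 2: a matching upper bound.* Put $x=(1-\eta)x_*$ and $D_j=v_j-z_j-x\operatorname{sign}(v_j)$ for $j\in\gamma$. Completing the square gives

$$
z_jv_j-\tfrac12v_j^2\le\tfrac12(|z_j|+x)^2-x|v_j|-\tfrac12D_j^2 .
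$$

Define

$$
\Psi=x\|v\|_1+\tfrac12\|D\|^2+\tfrac\phi2\|R\|^2+\frac{\phi\|w-\mu\|^2}{4\tau}.
$$

Given $\gamma$, the exponential of the last term has prior expectation $2^{k/2}$. By (S24),

$$
\int_{\text{(S23)}}\ell\,e^{\Psi}dP\le e^{o(V)}\prod_{j=1}^N\Big\{1+\theta e^{(|z_j|+x)^2/2}\Big\}.
$$

Let $t=\sqrt{2\log(1/\theta)}$ and split each expectation at $|z_j|=t-x$. The expected logarithm of the product is then at most $CN(\log M)e^{-(t-x)^2/2}$. This is $o(\sqrt M)$, since $t-x=t_0+\eta x_*+o(\sqrt{\log M})$. With (S25) and Markov's inequality, whp

$$
\Psi\le\nu x_*S+C\eta V .
$$

On the other hand, $\|w\|_1\ge\|\Lambda^\top w\|_G\to\nu$. Letting $\eta\to0$ sufficiently slowly, we obtain

$$
\|w\|_1\to\nu,\qquad \|D\|^2+\|R\|^2+\|w-\mu\|^2/\tau=o_p(V). \tag{S26}
$$

*Step 3: the bias.* Whp $\sqrt k\|w-\mu\|\ge1-\|w\|_1\ge c$, while $\sqrt k\|w\|\le C$. Hence $\|w\|\le C\|w-\mu\|$. By (S26), both $\|w\|^2/\tau$ and $w^\top(w-\mu)/\tau$ are $o_p(V)$.

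Given the other parameters, $w_\gamma$ is Gaussian with precision $\Omega=\phi(X_\gamma^\top X_\gamma+\tau^{-1}I)$ and some mean $\bar w$. The vector $\xi=\Omega^{1/2}(w_\gamma-\bar w)$ is conditionally standard normal, and

$$
\|\Omega^{1/2}\bar w\|\le\|\Omega^{1/2}w_\gamma\|+\|\xi\|=O_p(\sqrt M).
$$

Consequently,

$$
\phi\{w^\top(w-\mu)/\tau-w^\top X^\top(Y-Xw)\}=\|\xi\|^2+(\Omega^{1/2}\bar w)^\top\xi=O_p(\sqrt M).
$$

Thus $w^\top X^\top(Y-Xw)=o_p(V)$. Expand this by (S2), using (S4), (S26) and $\zeta^\top w\to0$:

$$
\sqrt M\,\lambda_0^\top R=\sigma_0^2(\|v\|^2-z^\top v)+o_p(V)=\sigma_0^2\big(x\|v\|_1+v_\gamma^\top D\big)+o_p(V)=\sigma_0\nu x_*\sqrt M+o_p(V).
$$

Dividing by $V$ completes the proof. ∎
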